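\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQl}{\mathbf{Q}_l}
\newcommand{\bZl}{\mathbf{Z}_l}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1}:\ }

\begin{document}

\title{Higher $l$-adic Abel-Jacobi mappings and holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety over a finitely generated field $k$, and let $l$ be a prime invertible in $k$. Jannsen's cycle map
$$c_n:\ CH^n(X)\otimes\bQ\to H^{2n}(X,\bQl(n))$$
takes values in continuous \'etale cohomology [J1]. Raskind [R] used the Hochschild-Serre spectral sequence to define from it a filtration $F^\bullet$ on the Chow group, together with higher Abel-Jacobi mappings
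$$d_n^i:\ F^iCH^n(X)\otimes\bQ\to H^i(k,H^{2n-i}(\overline X,\bQl(n))).$$
He conjectured that $c_n$ is injective, and pointed out that the filtration is not known to be independent of $l$. His main theorem is a vanishing theorem for $d_n^2$ over global function fields.

We are concerned with the opposite problem, that of showing that these maps are not zero. It is usually easy to see that a cycle has a nonzero class on every model of $X$ over an open subset of a model of $k$. This is not enough. Continuous cohomology over $k$ is obtained from the cohomology of the models by a completion, which destroys all divisible classes. We give two results which exclude this loss.

Suppose first that $k$ has characteristic zero. There is an absolute Hodge class
$$h_n:\ CH^n(X)\otimes\bQ\to H^n(X,\Omega^n_{X/\bQ})$$
(see [EP]). Let $G^i$ be the image in the target of the cohomology of the subsheaf $\Omega^i_{k/\bQ}\wedge\Omega^{n-i}_{X/\bQ}$. The classes of a cycle in the quotients $G^i/G^{i+1}$ are its infinitesimal invariants, which go back to Mumford [M] and Griffiths (see [GG]). Our main result is that the $l$-adic invariants determine them, for every $l$ and with no hypothesis on the reduction of $X$.

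\st{Theorem 0.1} Let $k$ be finitely generated over $\bQ$, let $X$ be smooth and projective over $k$, and let $l$ be any prime. There are a field $E$ containing $k$ and $\bQl$, and a $\bQl$-linear map
$$\rho:\ H^{2n}(X,\bQl(n))\to H^n(X,\Omega^n_{X/\bQ})\otimes_kE,$$
such that $\rho\circ c_n=h_n$ and $\rho(F^i)\subset G^i\otimes_kE$ for all $i$. The same holds for the cohomology of $X$ over a compositum $k\Qb$, with its own Hochschild-Serre filtration. Moreover, if $z\in CH^n(X)$ and $h_n(z)\neq0$, then the class of $z$ in $H^{2n}(X_{k\Qb},\bZ/l^m(n))$ is nonzero for all large $m$.

\st{Corollary 0.2} Let $l$ be any prime, and define the $l$-adic filtration over $\mathbf C$ as in [R], by passing to the limit over finitely generated subfields.

(i) If $X$ is a smooth complex complete intersection of dimension $d\geq1$ with $H^0(X,\Omega^d)\neq0$, then $\gr_F^dCH^d(X)\otimes\bQ\neq0$.

(ii) If $X$ is a complex abelian variety of dimension $d$, then $\gr_F^iCH^d(X)\otimes\bQ\neq0$ for $0\leq i\leq d$.

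\medskip
For a variety over $k$, write $F^\bullet_{geo}$ for the filtration on its Chow groups defined by the Hochschild-Serre spectral sequence over $k\Qb$.

\st{Corollary 0.3} Let $X_0$ be smooth and projective of dimension $d$ over a number field $k_0$, and let $k$ be finitely generated over $k_0$. Assume the generalized Hodge conjecture in coniveau one for $X_0$. Then a zero-cycle $z$ on $X_{0,k}$ lies in $F^i_{geo}$ if and only if $z^*\omega=0$ in $\Omega^j_{k/\bQ}$ for all $j<i$ and all $\omega\in H^0(X_0,\Omega^j)$. In particular, this filtration is independent of $l$.

\medskip
The hypothesis holds for all surfaces, and according to the preprint [O] for all abelian varieties with complex multiplication.

The second result holds in every characteristic. Call \emph{tame} the class of a cycle in the direct limit of the $l$-adic cohomology groups of the models of $X$, and let $F_t^\bullet$ be the corresponding filtration (see \S1).

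\st{Theorem 0.4} Let $k$ be any finitely generated field and $l$ a prime invertible in $k$. Then $F^i=F^i_t$ on $CH^n(X)\otimes\bQ$ for $i\leq4$. If $n\leq3$, the map $c_n$ has the same kernel as the tame cycle map.

\medskip
These results fall short of the main problems raised in [R]. We do not prove that $c_n$ is injective, that the full filtration is independent of $l$, or that $d_n^2$ vanishes on zero-cycles over number fields. Theorem 0.1 says nothing about cycles whose infinitesimal invariants are zero, and this includes all homologically trivial cycles over number fields.

The idea of detecting classes over a function field at a place above $l$ is due to Bloch and Esnault [BE], who assumed ordinary reduction. Farb, Kisin and Wolfson [FKW] and Caro and D'Addezio [CD] later used $p$-adic Hodge theory to detect holomorphic forms without that assumption. These are the closest earlier results. They concern the cohomology of a fixed variety with constant coefficients, which is essentially the situation of Corollary 0.2. Theorem 0.1 treats varieties which vary over $k$, cycles of any codimension, and the whole filtration. It also gives information at certain places above $l$, which were left aside in ([R], Remark 2.8.1). The prototype for Hodge-Tate theory at such places is Hyodo's paper [H]; we use Scholze's results [S] instead.

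The last assertion of Theorem 0.1 has no analogue in characteristic $p$. Scavia and Suzuki [SS] show that the degree three cohomology of the cube of the Fermat cubic over $\overline{\mathbf F}_p$ vanishes at the generic point modulo every power of $l>3$, $l\neq p$, although this threefold has a regular $3$-form. Tame cohomology goes back to Jannsen [J2]. For related uses of divisibility and weights, see Kahn [K] and Colliot-Th\'el\`ene and Schreieder [CTS].

\section{Notation and Preliminaries}

Varieties are geometrically connected. Choose a regular connected scheme $S$ of finite type over $\bZ[1/l]$ with function field $k$, and a smooth projective morphism $f:\sX\to S$ with generic fibre $X$. The letter $U$ denotes a variable dense open subset of $S$.

Let $T$ be a bounded complex of $\bZl$-sheaves on $S$ with lisse cohomology, and put $T_m=T\otimes^L\bZ/l^m$. Continuous cohomology is the cohomology of
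$$R\Gamma(k,T)=R\varprojlim_m R\Gamma(k,T_m)=R\varprojlim_m\,\varinjlim_U R\Gamma(U,T_m).$$
The tame cohomology groups are
$$M^i(k,T)=\varinjlim_UH^i(U,T).$$
Each $H^i(U,T)$ is a finitely generated $\bZl$-module. Since
$R\Gamma(U,T)\otimes^L\bZ/l^m=R\Gamma(U,T_m)$, the complex $R\Gamma(k,T)$ is the derived $l$-adic completion of $\varinjlim R\Gamma(U,T)$. Hence there are exact sequences
$$0\to\mathrm{Ext}(\bQl/\bZl,M^i(k,T))\to H^i(k,T)\to\mathrm{Hom}(\bQl/\bZl,M^{i+1}(k,T))\to0.$$
For a $\bZl$-module $M$, the kernel of $M\to\mathrm{Ext}(\bQl/\bZl,M)$ is the image of $\mathrm{Hom}(\bQl,M)$. We obtain:

\st{Lemma 1.1} The kernel of $M^i(k,T)\to H^i(k,T)$ is the largest divisible submodule of $M^i(k,T)$.

\medskip
For $T=Rf_*\bZl(n)$ we have $H^{2n}(k,T)=H^{2n}(X,\bZl(n))$, and $c_n$ factors through the tame cycle map to $M^{2n}(k,T)\otimes\bQ$. In both theories the $i$-th step of the filtration is the image of the cohomology of $\tau_{\leq2n-i}T$. By the hard Lefschetz theorem [D2] and Deligne's criterion [D1],
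\begin{equation}
Rf_*\bQl\cong\bigoplus_qR^qf_*\bQl[-q].
\end{equation}
Thus the graded pieces of the two filtrations are
$$M^i(k,R^{2n-i}f_*\bZl(n))\otimes\bQ\qquad\mbox{and}\qquad H^i(k,R^{2n-i}f_*\bZl(n))\otimes\bQ .$$

We shall also use the following fact (see [B]).

\st{Lemma 1.2} A derived $l$-complete abelian group in which every element is killed by a power of $l$ is killed by a single power of $l$.

\section{The filtration in low degrees}

Call a module \emph{reduced} if it has no nonzero divisible submodule. Finitely generated $\bZl$-modules are reduced. Submodules, direct sums and extensions of reduced modules are reduced.

\st{Proposition 2.1} Let $T$ be a torsion-free lisse $\bZl$-sheaf on $S$. Then $M^i(k,T)$ is reduced for $i\leq2$. If $T\otimes\bQ$ is pointwise pure of weight different from $-4$, then $M^3(k,T)$ is reduced as well.

\st{Proof} We use induction on $i$, for all finitely generated fields at once. By absolute purity [F], the coniveau spectral sequence of $S$ has the form
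$$E_1^{a,b}=\bigoplus_{x\in S^{(a)}}M^{b-a}(k(x),T(-a))\Longrightarrow H^{a+b}(S,T).$$
In particular there is an exact sequence
$$0\to E_2^{0,i}\to M^i(k,T)\to\bigoplus_{x\in S^{(1)}}M^{i-1}(k(x),T(-1)).$$
The last term is reduced by induction. So it suffices to show that $E_2^{0,i}=E_\infty^{0,i}$, because the latter is a quotient of the finitely generated module $H^i(S,T)$.

Since $E_1^{a,b}=0$ for $a>b$, no higher differential leaves $E_2^{0,i}$ when $i\leq2$. When $i=3$ the only one has target $E_2^{2,2}$, a subquotient of
$$\bigoplus_{x\in S^{(2)}}H^0(k(x),T(-2)).$$
An element of $H^0(k(x),T(-2))$ extends over a dense open subset of the closure of $x$, so it is fixed by the Frobenius at some closed point. As $T(-2)$ is torsion-free and pure of nonzero weight, the element is zero. This proves the proposition.

\st{Proof of Theorem 0.4} Clearly $F^i_t\subset F^i$. The sheaf $R^{2n-i}f_*\bZl(n)$, taken modulo torsion, is pure of weight $-i$. By Lemma 1.1 and Proposition 2.1, the map from the $i$-th graded piece of tame cohomology to that of continuous cohomology is injective for $i\leq3$. It follows by induction on $i$ that $F^i=F^i_t$ for $i\leq4$.

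It remains to see that a cycle $z\in F_t^{n+1}$ has trivial tame class. This is Beauville's argument ([R], Proposition 2.2). Let $d=\dim X$, let $\xi$ be a hyperplane class, and suppose $z\in F_t^i$ with $n<i\leq2n$ and $n\leq d$. The cycle $z\cdot\xi^{d-2n+i}$ has codimension greater than $d$, so it is zero. By hard Lefschetz, multiplication by $\xi^{d-2n+i}$ is injective on the $i$-th graded piece. Hence $z\in F_t^{i+1}$. For $n\leq3$ we conclude that the kernel of $c_n$, which lies in $F^4=F^4_t$, is the kernel of the tame cycle map.

\section{Reductions in the proof of the Main Theorem}

From now on $k$ has characteristic zero, and we take $S$ to be smooth and affine over $\bQ$. Let $DR^q$ be the de Rham complex of the Gauss-Manin connection on $H^q_{dR}(\sX/S)$, with its Hodge filtration. The complexes $\gr^aDR^q$ are $\sO_S$-linear. Shrinking $S$, we may assume that their cohomology modules are free.

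Choose a point of $S$ over a finite extension $L$ of $\bQl$, and a neighbourhood $B$ of it in $S_L^{an}$ which is isomorphic to a closed unit polydisc. Let $Y\to B$ be the restriction of $\sX_L^{an}$. Let $C$ be the completion of an algebraic closure of $L$, and put
$$A=\sO_C\langle t_1,\ldots,t_r\rangle=\sO^+(B_C).$$
Let $E$ be the completion of the fraction field of $A$ for the Gauss norm, and $\sO_E$ its ring of integers. If $\Sigma\subset A$ is the set of elements of Gauss norm one, then $A[\Sigma^{-1}]/l^m=\sO_E/l^m$.

The disc $B_C$ lies in a single component $\overline S$ of $S_{\Qb}$. The function field $k'$ of $\overline S$ is a compositum $k\Qb$, and it embeds in $E$. Restriction from $k$ to $k'$ respects filtrations and cycle classes, so it suffices to construct $\rho$ over $k'$.

We use the pro-\'etale site and the completed structure sheaf $\hO$. For a smooth rigid space $Z$ over $L$, write $\sP_Z^a=\gr^a\sO\mathbb B_{dR}$. We need the following results of [S].

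\medskip
(i) (Corollary 6.13) The sheaf $\hO$ has a resolution $\sR_Z$ with terms $\sR_Z^j=\sP_Z^{-j}\otimes\Omega_Z^j$. It is functorial in $Z$ and compatible with products.

(ii) (Proposition 6.16) If $\nu$ is the projection from the pro-\'etale site of $Z_C$ to its \'etale site, then $R\nu_*\sP_Z^a=\sO_{Z_C}(a)$.

(iii) (Theorem 8.8) On $B$ there is an isomorphism
$$R^qf_*\bQl\otimes\sO\mathbb B_{dR}\cong H^q_{dR}(Y/B)\otimes\sO\mathbb B_{dR}$$
which respects filtrations and connections.

\medskip
Let $G^i\Omega_Y^a=\Omega_B^i\wedge\Omega_Y^{a-i}$, and let $G^i\sR_Y$ be the corresponding subcomplex of $\sR_Y$. By (ii), the inclusion of the Tate twists $C(-a)$ in $\sP_Y^{-a}$ induces isomorphisms
\begin{equation}
H^N(Y_C,G^i\sR_Y)\cong\bigoplus_aH^{N-a}(Y_C,G^i\Omega^a_Y)(-a).
\end{equation}
For $i=0$ the left side is $H^N(Y_C,\hO)$, and this is the Hodge-Tate decomposition. By GAGA and flat base change, the groups on the right are $H^{N-a}(\sX,G^i\Omega^a_\sX)\otimes_{\sO(S)}A[1/l]$.

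Put $T=Rf_*\bZl(n)$. Pulling back to $Y$ and projecting to the summand $a=n$ gives an $A[1/l]$-linear map
$$\theta:\ H^{2n}(B_C,T\otimes\hO)\to H^{2n}(Y_C,\hO(n))\to H^n(\sX,\Omega^n_\sX)\otimes_{\sO(S)}A[1/l].$$

\st{Proposition 3.1} (a) For every $s$, the cohomology groups of $\tau_{\leq s}T\otimes\hO$ on $B_C$ are finite free $A[1/l]$-modules, almost all zero.

(b) The map $\theta$ sends the image of $H^{2n}(B_C,\tau_{\leq2n-i}T\otimes\hO)$ into the image of $H^n(\sX,G^i\Omega^n_\sX)\otimes A[1/l]$.

\st{Proof} By (iii), the sheaf $R^qf_*\bQl\otimes\sR_B^j$ is a finite direct sum of sheaves of the form $\sP_B^a\otimes V$, where $V$ is a vector bundle on $B$. Since $B$ is affinoid, (ii) shows that it has no higher cohomology on $B_C$. Taking global sections of the resolution (i), we get
$$H^j(B_C,R^qf_*\bQl\otimes\hO)\cong\bigoplus_aH^j(\gr^aDR^q)\otimes_{\sO(S)}A[1/l](-a).$$
Together with (1) and our choice of $S$, this proves (a).

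For (b), let $\sR_B^{\geq i}\subset\sR_B$ be the subcomplex of terms of degree at least $i$. The quotient lies in degrees less than $i$. By the acyclicity just proved,
$$H^{2n}\big(B_C,\ \tau_{\leq2n-i}T\otimes(\sR_B/\sR_B^{\geq i})\big)=0.$$
Hence every class in $H^{2n}(B_C,\tau_{\leq2n-i}T\otimes\hO)$ comes from the cohomology of $\tau_{\leq2n-i}T\otimes\sR_B^{\geq i}$. Pullback to $Y$ sends $\sR_B^{\geq i}$ into $G^i\sR_Y$, and (b) follows from (2).

\medskip
In the appendix we show that $\theta$ carries $l$-adic cycle classes to Hodge classes, up to a nonzero constant. What remains is to make $\theta$ act on the cohomology of the field $k'$. A class over $k'$ is defined modulo $l^m$ only on an open set which shrinks as $m$ grows, so we need bounds on denominators which are independent of that open set.

\section{A Boundedness Theorem and Completion of the Proof}

For $g\in\Sigma$, let $B_g\subset B_C$ be the rational subset $\{|g|=1\}$. Recall that an $\sO_C$-module is \emph{almost zero} if it is killed by the maximal ideal of $\sO_C$. In this section $T$ is at first any bounded complex on $S$ with lisse cohomology.

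\st{Lemma 4.1} For $g\in\Sigma$ and $m\geq1$, the cone of
$$R\Gamma(B_C,T_m\otimes\sO^+/l^m)[1/g]\to R\Gamma(B_g,T_m\otimes\sO^+/l^m)$$
has almost zero cohomology.

\st{Proof} Since $\sO^+/l^m$ is flat over $\bZ/l^m$, we may by d\'evissage replace $T_m\otimes\sO^+/l^m$ by $V\otimes\sO^+/l$, where $V$ is a lisse $\bZ/l$-sheaf.

The functions $1+lt_j$ identify $B_C$ with a rational subset of a torus. Adjoin all their $l$-power roots, and pass to a finite Galois cover which trivializes $V$. This gives a torsor $\mathrm{Spa}(R,R^+)\to B_C$ under a profinite group $\Gamma$, whose total space is affinoid perfectoid. By ([S], Lemma 4.10) and the Cartan-Leray spectral sequence, the cohomology of $V\otimes\sO^+/l$ on $B_C$ is almost isomorphic to $H^*(\Gamma,V\otimes R^+/l)$.

The ring $R^+[1/g]$ is integrally closed in $R[1/g]$, so the ring of integral functions on the inverse image of $B_g$ is its $l$-adic completion. The cohomology on $B_g$ is therefore almost isomorphic to $H^*(\Gamma,V\otimes(R^+/l)[1/g])$. Cohomology of a profinite group commutes with direct limits of discrete modules, and the lemma follows.

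\st{Theorem 4.2} Assume that $H^*(B_C,T\otimes\hO)$ is a finite free $A[1/l]$-module in each degree. There are maps
$$\lambda:\ H^j(k',T)\to H^j(B_C,T\otimes\hO)\otimes_{A[1/l]}E,$$
functorial in $T$, which agree with restriction to $B_C$ on classes coming from $H^j(\overline S,T)$. The image of $\lambda$ is contained in a finitely generated $\sO_E$-module.

\st{Proof} Put
$$K=R\varprojlim_mR\Gamma(B_C,T_m\otimes\sO^+/l^m).$$
This is a derived $l$-complete complex of $A$-modules, and $K[1/l]=R\Gamma(B_C,T\otimes\hO)$. Let $K_E$ be the derived $l$-adic completion of $K[\Sigma^{-1}]$.

We first compute $K_E$ up to bounded torsion. Choose elements of $H^j(K)$ which form a basis of $H^j(K)[1/l]$. They define a map
$$P=\bigoplus_jA^{b_j}[-j]\to K.$$
Its cone $D$ is derived $l$-complete and has torsion cohomology. By Lemma 1.2, each $H^j(D)$ is killed by a power of $l$. The same is then true for $D[\Sigma^{-1}]$, which is therefore already derived complete. Localizing and completing, we get a triangle
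$$\bigoplus_j\sO_E^{b_j}[-j]\to K_E\to D[\Sigma^{-1}].$$
Consequently $H^j(K_E)[1/l]=H^j(B_C,T\otimes\hO)\otimes E$, and the image of $H^j(K_E)$ in this space lies in a finitely generated $\sO_E$-module.

Next put
$$K'=R\varprojlim_m\,\varinjlim_{g\in\Sigma}R\Gamma(B_g,T_m\otimes\sO^+/l^m).$$
By Lemma 4.1, the cone of the natural map $K_E\to K'$ has almost zero cohomology. So the last conclusion holds for $K'$ too.

Finally, every dense open subset $U$ of $\overline S$ contains the locus where some nonzero regular function $g$ is invertible. After multiplying $g$ by a constant in $C^*$, its restriction to $B_C$ lies in $\Sigma$, and then $B_g$ maps into $U_C^{an}$. Restriction gives
$$R\Gamma(k',T)=R\varprojlim_m\,\varinjlim_UR\Gamma(U,T_m)\to K'.$$
We take for $\lambda$ the induced map to $H^j(K')[1/l]$. It has the stated properties by construction.

\st{Proof of Theorem 0.1} Take $T=Rf_*\bZl(n)$. By Proposition 3.1(a), Theorem 4.2 applies to $T$ and to its truncations. Let $u\in C^*$ be the constant of the appendix, and put
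$$\rho=u^{-n}(\theta\otimes E)\circ\lambda:\ H^{2n}(X_{k'},\bQl(n))\to H^n(X,\Omega^n_{X/\bQ})\otimes_kE.$$
The functoriality of $\lambda$ and Proposition 3.1(b) give $\rho(F^i)\subset G^i\otimes E$. Every cycle on $X$ extends to $\sX$, so the lemma in the appendix gives $\rho\circ c_n=h_n$.

Suppose that the class of $z$ in $H^{2n}(X_{k'},\bZ/l^m(n))$ is zero for infinitely many $m$. Then its class in $H^{2n}(X_{k'},\bZl(n))$ is divisible by every power of $l$. The image of that group under $\rho$ lies in a finitely generated $\sO_E$-module, which is $l$-adically separated. Hence $h_n(z)=0$. This completes the proof of the theorem.

\medskip
For the corollaries, let $X_0$ be smooth and projective of dimension $d$ over a subfield $k_0$ of $k$, and let $X=X_{0,k}$. The K\"unneth formula and Serre duality give
\begin{equation}
H^d(X,\Omega^d_{X/k_0})=\bigoplus_j\mathrm{Hom}_{k_0}\big(H^0(X_0,\Omega^j),\ \Omega^j_{k/k_0}\big).
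\end{equation}
The class $h_d(z)$ maps to the pullback of forms $\omega\mapsto z^*\omega$, and $G^i$ maps into the sum of the terms with $j\geq i$. So Theorem 0.1 shows that $z^*\omega=0$ whenever $z\in F^{i+1}_{geo}$ and $\omega$ has degree at most $i$. Note that $F^{i+1}\subset F^{i+1}_{geo}$, and that a nonzero form $z^*\omega$ remains nonzero when $k$ is enlarged.

\st{Proof of Corollary 0.2} Choose a model $X_0$ of $X$ over a finitely generated field $k_0$.

In case (i), let $\eta$ be the generic point of $X_0$ and put $z=\eta-\xi^d/\deg X$, where $\xi$ is the hyperplane class. The complex $R\Gamma(\overline X_0,\bQl)$ is the direct sum of its primitive part, which lies in degree $d$, and of the Tate twists generated by the powers of $\xi$. The components of $c_d(z)$ in these Tate twists are computed by the direct images of the cycles $z\cdot\xi^j$ on $\mathrm{Spec}\,k_0(\eta)$, and these are all zero. Thus $z\in F^d$. For a nonzero $d$-form $\omega$ we have $z^*\omega=\omega\neq0$, so $z\notin F^{d+1}$.

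In case (ii), the assertion for $i=0$ is clear. For $i\geq1$ let $\eta_1,\ldots,\eta_i$ be independent generic points, and let $z$ be the Pontryagin product of the cycles $(\eta_j)-(0)$. Each factor lies in $F^1$, so $z\in F^i$. Let $\omega_1,\ldots,\omega_i$ be linearly independent invariant $1$-forms. Then
$$z^*(\omega_1\wedge\cdots\wedge\omega_i)=\sum_{\sigma}\eta_{\sigma(1)}^*\omega_1\wedge\cdots\wedge\eta_{\sigma(i)}^*\omega_i,$$
where $\sigma$ runs over the permutations of $1,\ldots,i$. This is nonzero, since the forms $\eta_a^*\omega_b$ are linearly independent. Hence $z\notin F^{i+1}$.

\st{Proof of Corollary 0.3} We have just seen that the condition on forms is necessary. Suppose that it holds. Extend $z$ to a cycle on $W\times X_{0,\Qb}$, where $W$ is a smooth projective model of $k'$ over $\Qb$. For $j<i$, the morphism of Hodge structures
$$z^*:\ H^j(X_0(\mathbf C),\bQ)\to H^j(W(\mathbf C),\bQ)$$
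kills $H^{j,0}$. A Hodge substructure complementary to its kernel therefore has no part of type $(j,0)$. By hypothesis it is supported on a divisor. Correspondences preserve coniveau [AK], so the image of $z^*$ vanishes on a dense open subset $U$ of $W_{\mathbf C}$. By specialization of the divisor, we may take $U$ to be defined over $\Qb$.

By the comparison theorem, the K\"unneth components of the class of $z$ in
$$H^j(U,\bQl)\otimes H^{2d-j}(X_{0,\Qb},\bQl(d))$$
are then zero for $j<i$. This says that $z\in F^i_{geo}$.

\section*{Appendix}

Here we compare the two cycle classes under the Hodge-Tate decomposition. The argument is the usual one with the splitting principle.

\st{Lemma} There is a constant $u\in C^*$ such that, for every $z\in CH^n(\sX)\otimes\bQ$, the image of the $l$-adic class of $z$ in $H^{2n}(Y_C,\hO(n))$ is $u^n$ times its Hodge class in $H^n(Y_C,\Omega^n_Y)$.

\st{Proof} The decomposition (2) with $i=0$ exists for every smooth quasi-compact separated rigid space over $L$. By \S3(i), it is compatible with pullbacks and cup products.

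For $N\geq1$, the group $H^2(\mathbf P^N_C,\hO(1))$ consists of the single summand $H^1(\Omega^1)$. By the comparison theorem ([S], Theorem 5.1), it is spanned by the $l$-adic class of a hyperplane. That class is therefore $u$ times the Hodge class for some $u\in C^*$. Restriction to a line shows that $u$ is independent of $N$.

On a smooth quasi-projective variety, every line bundle is a difference of pullbacks of $\sO(1)$. So the two first Chern classes always differ by the factor $u$. Now let $V$ be a vector bundle on $\sX$. Pullback to the flag bundle of $V$ is injective on Hodge cohomology, and hence on the cohomology of $\hO$. There $V$ has a filtration whose quotients are line bundles. The two classes $ch_n(V)$ therefore differ by $u^n$. Since the elements $ch_n(V)$ span $CH^n(\sX)\otimes\bQ$, the lemma follows.

\section*{References}
\parindent=0pt
\parskip=6pt

[AK] Arapura, D. and Kang, S.-J. \emph{Functoriality of the coniveau filtration}, Canad. Math. Bull. \textbf{50} (2007)

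[B] Bhatt, B. \emph{Torsion completions are bounded}, J. Pure Appl. Algebra \textbf{223} (2019)

[BE] Bloch, S. and Esnault, H. \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. \textbf{304} (1996)

[CD] Caro, D. and D'Addezio, M. \emph{Injectivity failure in crystalline comparisons}, preprint

[CTS] Colliot-Th\'el\`ene, J.-L. and Schreieder, S. \emph{Divisibility phenomena in motivic Bloch--Ogus theory}, arXiv:2605.22494

[D1] Deligne, P. \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. I.H.E.S. \textbf{35} (1968)

[D2] Deligne, P. \emph{La conjecture de Weil II}, Publ. Math. I.H.E.S. \textbf{52} (1980)

[EP] Esnault, H. and Paranjape, K. \emph{Remarks on absolute de Rham and absolute Hodge cycles}, C. R. Acad. Sci. Paris \textbf{319} (1994)

[FKW] Farb, B., Kisin, M. and Wolfson, J. \emph{Essential dimension via prismatic cohomology}, Duke Math. J. \textbf{173} (2024)

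[F] Fujiwara, K. \emph{A proof of the absolute purity conjecture (after Gabber)}, in \textbf{Algebraic Geometry 2000, Azumino}, Adv. Stud. Pure Math. 36, 2002

[GG] Green, M. and Griffiths, P. \emph{Hodge-theoretic invariants for algebraic cycles}, Int. Math. Res. Not. (2003)

[H] Hyodo, O. \emph{On the Hodge-Tate decomposition in the imperfect residue field case}, J. Reine Angew. Math. \textbf{365} (1986)

[J1] Jannsen, U. \emph{Continuous \'etale cohomology}, Math. Ann. \textbf{280} (1988)

[J2] Jannsen, U. \textbf{Mixed Motives and Algebraic K-Theory}, Lecture Notes in Mathematics 1400, Springer 1990

[K] Kahn, B. \emph{On the injectivity and non-injectivity of the $l$-adic cycle class maps}, arXiv:2307.13281

[M] Mumford, D. \emph{Rational equivalence of 0-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969)

[O] OpenAI. \emph{The rational Hodge conjecture for CM abelian varieties}, preprint 2026, github.com/openai/math

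[R] Raskind, W. \emph{Higher $l$-adic Abel-Jacobi mappings and filtrations on Chow groups}, Duke Math. J. \textbf{78} (1995), arXiv:alg-geom/9412001

[SS] Scavia, F. and Suzuki, F. \emph{Vanishing of degree 3 unramified cohomology over finite fields}, arXiv:2609.36188

[S] Scholze, P. \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013); corrigendum, ibid. \textbf{4} (2016)

\end{document}
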